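\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmax}{\beta_{\max}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of the particle limit with nonlinear mobility]{A short proof of the particle limit for nonlocal transport equations with nonlinear mobility}
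\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deterministic particle approximation; Entropy solutions; Gradient flow; Nonlinear mobility.}

\begin{document}

\begin{abstract}
Fagioli and Tse showed that an upwind particle system converges to the entropy solution of a one-dimensional nonlocal transport equation with nonlinear mobility, and that this solution is a gradient flow. We give a short, self-contained proof that needs no total variation bound. One doubling-of-variables estimate gives compactness and, combined with the monotonicity of the particle system, also uniqueness. The proof treats regular, Newtonian and mild interactions together, for all bounded initial densities with compact support.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t\rho=\partial_x\bigl(\vartheta(\rho)\,F_\rho\bigr)\quad\text{in }(0,T)\times\R,\qquad F_\rho:=V'+W'*\rho,\qquad \rho_0=\bar\rho .
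\end{equation}
The \emph{mobility} $\vartheta(\rho)=\rho\beta(\rho)$ vanishes at high densities, and the \emph{force} $F_\rho$ derives from the energy
\[
\calF(\rho)=\int_\R V\rho\,dx+\frac12\iint_{\R\times\R}W(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
The main theorem of Fagioli and Tse \cite[Theorem~A]{FT} states that a deterministic particle approximation (DPA) of \eqref{eq:main} converges to the unique entropy solution, and that this solution satisfies an Energy-Dissipation balance. Our aim is a simpler proof of this theorem.

\subsection{Background and method}
Let $m$ be the mass of $\bar\rho$ and $h=m/N$. Let $\bar\x_0$ and $\bar\x_N$ be the extreme points of the support of $\bar\rho$, and choose $\bar\x_1<\dots<\bar\x_{N-1}$ so that each interval $(\bar\x_i,\bar\x_{i+1})$ carries mass $h$. To an increasing vector $\x=(\x_0,\dots,\x_N)$ we associate
\[
K_i=(\x_i,\x_{i+1}),\qquad \rho_i=\frac{h}{|K_i|},\qquad \hat\rho[\x]=\sum_{i=0}^{N-1}\rho_i\mathbf 1_{K_i},\qquad \beta_i=\beta(\rho_i),
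\]
with $\rho_{-1}=\rho_N=0$. Writing $p^+=\max\{p,0\}$ and $p^-=\min\{p,0\}$, we put
\[
H_i(\x,p)=-\beta_i\,p^--\beta_{i-1}\,p^+,\qquad \f_i(\x)=V'(\x_i)+h\sum\nolimits_{k\ne i}W'(\x_i-\x_k).
\]
The particle system of \cite{FT} is
\begin{equation}\label{eq:DPA}\tag{DPA}
\dot\x_i=H_i\bigl(\x,\f_i(\x)\bigr),\quad i=0,\dots,N,\qquad \x(0)=\bar\x,
\end{equation}
and its density is $\hat\rho^h_t:=\hat\rho[\x(t)]$. We also use the same system driven by a prescribed force $F$:
\begin{equation}\label{eq:DPAF}\tag{DPA$_F$}
\dot\x_i=H_i\bigl(\x,F(t,\x_i)\bigr),\quad i=0,\dots,N,\qquad \x(0)=\bar\x .
\end{equation}

The proof has four steps.
\begin{enumerate}
\item For \emph{any} Lipschitz force $F$, the density of \eqref{eq:DPAF} satisfies the entropy inequalities up to an error of order $\sqrt h$ in the flux (Lemma~\ref{lem:entropy}).
\item Two such approximate solutions with the same force can be compared by doubling the variables (Lemma~\ref{lem:doubling}). Comparing $\hat\rho^h$ with itself gives strong compactness.
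\item Given an entropy solution $\sigma$, we drive a second set of particles by its force $F_\sigma$. They converge to $\sigma$ by the same lemma, and they stay close to \eqref{eq:DPA} by a maximum principle (Lemma~\ref{lem:comparison}). This gives uniqueness.
\item Since $\calF$ is quadratic, the Energy-Dissipation balance follows directly from the limit equation.
\end{enumerate}

\subsection{Notation, assumptions and definitions}
We write $\|\cdot\|_p$ for $L^p$ norms, $|\cdot|_\infty$ for the maximum norm on $\R^{N+1}$, and we set $\sign 0=0$. The letter $C$ denotes constants that are independent of $h$, $t$ and the parameter $\eps$ introduced below. We assume:
\begin{itemize}[leftmargin=4em]
\item[(In)] $\bar\rho\in L^\infty(\R)$ is nonnegative and has compact support and mass $m>0$.
\item[(A-$\beta$)] $\beta:[0,\infty)\to[0,\infty)$ is Lipschitz and nonincreasing, $\bmax:=\beta(0)>0$, and $\beta=0$ on $[M_\beta,\infty)$ for some $M_\beta>0$.
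\item[(A-V)] $V\in C^2(\R)$ and $|V'(x)|\le c_V(1+|x|)$.
\item[(A-W)] $W$ is even and locally Lipschitz, and $W'\in W^{2,\infty}(\R\setminus\{0\})$.
\end{itemize}
Condition (A-W) describes the \emph{mild} potentials of \cite{FT}. These include the \emph{regular} potentials, for which $W'\in W^{2,\infty}(\R)$, and the \emph{Newtonian} potentials $\pm|x|$. For unbounded $W'$ see Remark~\ref{rem:growth}. We set $M:=\max\{\|\bar\rho\|_\infty,M_\beta\}$.

Let $\kappa=2W'(0+)$. Since $W'$ is odd and $W''$ is even, we have
\begin{equation}\label{eq:split}
W'=\tfrac\kappa2\sign{}+w,\qquad w\in W^{2,\infty}(\R),\qquad w(0)=0 .
\end{equation}
In particular $\partial_xF_\rho=V''+\kappa\rho+w'*\rho$ for every $\rho\in L^1(\R)$. The next two notions of solution are those of \cite{FT}.

\begin{defi}[Gradient flow solutions]\label{def:GF}
Let $t\mapsto\rho_t$ be a weakly-$*$ continuous curve of densities with $\rho_0=\bar\rho$ and uniformly bounded supports, and let $\int_0^T|j_t|(\R)\,dt<\infty$. With the convention $0/0=0$, put
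\[
\calR(\rho,j)=\frac12\int_\R\frac{j^2}{\vartheta(\rho)}\,dx,\qquad \calR^*(\rho,\xi)=\frac12\int_\R\xi^2\vartheta(\rho)\,dx .
\]
The pair $(\rho,j)$ is an $(\calF,\calR,\calR^*)$-gradient flow solution of \eqref{eq:main} if
\begin{gather}
\langle\phi,\rho_t-\rho_s\rangle=\int_s^t\langle\phi',j_r\rangle\,dr\quad\text{for all bounded Lipschitz }\phi,\label{eq:CE}\tag{CE}\\
\int_s^t\calR(\rho_r,j_r)+\calR^*(\rho_r,-F_{\rho_r})\,dr=\calF(\rho_s)-\calF(\rho_t),\label{eq:EDB}\tag{EDB}
\end{gather}
for all $0\le s<t\le T$, and the chain rule $\frac{d}{dt}\calF(\rho_t)=\langle F_{\rho_t},j_t\rangle$ holds for almost every $t$.
\end{defi}

For a density $\rho$, a datum $\rho_0$, a force $F$ and a constant $c\ge0$, we abbreviate
\begin{multline*}
\calE_c(\rho,\rho_0,F;\varphi):=\int_\R|\rho_0-c|\,\varphi(0,x)\,dx\\
+\int_0^T\!\!\int_\R|\rho-c|\,\partial_t\varphi-\sign(\rho-c)\Bigl[\bigl(\vartheta(\rho)-\vartheta(c)\bigr)F\,\partial_x\varphi-\vartheta(c)\,\partial_xF\,\varphi\Bigr]dx\,dt .
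\end{multline*}

\begin{defi}[Entropy solutions]\label{def:ES}
A nonnegative $\rho\in L^\infty(0,T;L^1(\R))$ is an entropy solution of \eqref{eq:main} if $\calE_c(\rho,\bar\rho,F_\rho;\varphi)\ge0$ for all $c>0$ and all nonnegative $\varphi\in C_c^\infty([0,T)\times\R)$.
\end{defi}

\subsection{Relation to earlier work}
The follow-the-leader limit was established in \cite{DR} for local conservation laws and in \cite{DFR} for attractive nonlocal interactions. A short proof for local equations away from vacuum is given in \cite{HR}. The proof in \cite{FT} combines a $BV$ estimate, based on second differences of the discrete force and on the Lipschitz constant of $V''$, with a generalized Aubin--Lions lemma. It then checks the entropy inequality through four consistency lemmas, and it obtains \eqref{eq:EDB} by passing to the limit in each term of a discrete gradient structure.

For uniqueness, \cite{FT} refers to Kru\v{z}kov \cite{Kru}. Radici and Stra \cite{RS} observed that the nonlocal force calls for a further argument. They, and Marconi, Radici and Stra \cite{MRS}, proved uniqueness and convergence of the scheme through stability theorems for $BV$ solutions. These two works are the closest to ours. They already cover mild interactions, by separating the jump of $W'$ as in \eqref{eq:split}. They also treat more general mobilities and give $BV$ bounds and rates of convergence, which we do not attempt.

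Several of our tools are adapted from other settings. The entropy computation with an interpolated velocity in Lemma~\ref{lem:entropy} is a version, with a variable force, of one made by {\O}rke \cite{Orke} for local equations. The bound on its error is a ``weak $BV$'' estimate, familiar from finite volume schemes \cite{EGH}. Lemma~\ref{lem:doubling} is the argument of Kru\v{z}kov and Kuznetsov \cite{Kru,Kuz}. Using it with a slowly decaying kernel to propagate compactness is an idea of Ben Belgacem and Jabin \cite{BJ}, applied to Coulomb interactions with nonlinear mobility in \cite{CE}. Lemma~\ref{lem:comparison} is the usual stability of monotone schemes for Hamilton--Jacobi equations \cite{CL}; see \cite{DF} for this view of particle systems. Our contribution is the way these tools are combined, in particular step (3), which makes $BV$ bounds unnecessary for uniqueness as well. No result from the cited papers is used in the proofs.

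\subsection{Main result}

\begin{mainthm}\label{thm:main}
Assume \textup{(In)}, \textup{(A-$\beta$)}, \textup{(A-V)} and \textup{(A-W)}, and let $T>0$. As $h\to0$, the densities $\hat\rho^h$ converge in $C([0,T];L^1(\R))$ to a function $\rho$ with $0\le\rho\le M$. Moreover,
\begin{enumerate}[label=\textup{(\roman*)}]
\item with $j=-\vartheta(\rho)F_\rho$, the pair $(\rho,j)$ is an $(\calF,\calR,\calR^*)$-gradient flow solution of \eqref{eq:main};
\item $\rho$ is the unique entropy solution of \eqref{eq:main}.
\end{enumerate}
\end{mainthm}

This contains Theorems~A and~B of \cite{FT}. Both of those assume $\bar\rho\in BV(\R)$, and the second also assumes a positive lower bound for $\bar\rho$ on its support. Uniqueness holds in the whole class of Definition~\ref{def:ES}. The proof is completed in Section~\ref{sec:proof}.

\section{The particle system}

Fix $r_0>1$ such that $1+|x|\le r_0$ on the support of $\bar\rho$, and set
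\[
\lambda:=\bmax\bigl(c_V+m\|W'\|_\infty\bigr),\qquad I:=\bigl\{x\in\R:1+|x|\le2r_0e^{\lambda T}\bigr\}.
\]
By a \emph{force field} we mean a function $F\in L^\infty(0,T;W^{1,\infty}(\R))$.

\begin{thm}\label{thm:DPA}
System \eqref{eq:DPA} has a unique solution on $[0,T]$. It satisfies $|K_i|\ge h/M$ and $\x_i\in I$ for all $i$ and $t$. The same holds for \eqref{eq:DPAF} if $F$ is a force field with $\bmax|F(t,x)|\le\lambda(1+|x|)$. Moreover, $\hat\rho[\bar\x]\to\bar\rho$ in $L^1(\R)$ as $h\to0$.
\end{thm}

\begin{proof}
Let $b(\ell)=\beta(h/\ell)$ for $\ell>0$ and $b(\ell)=0$ for $\ell\le0$. This function is Lipschitz and nondecreasing, and it vanishes for $\ell\le h/M$. For increasing $\x$ we have $\beta_i=b(\x_{i+1}-\x_i)$ when $0\le i<N$ and, by \eqref{eq:split},
\begin{equation}\label{eq:fi}
\f_i(\x)=V'(\x_i)+\kappa\Bigl(ih-\frac m2\Bigr)+h\sum_{k=0}^Nw(\x_i-\x_k).
\end{equation}
These formulas extend the right-hand sides of both systems to locally Lipschitz functions of $\x\in\R^{N+1}$. Hence there is a unique local solution.

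Whenever $\x_{i+1}-\x_i\le h/M$ we have $\beta_i=0$, so that $\dot\x_i\le0\le\dot\x_{i+1}$. The initial inequality $|K_i|\ge h/M$ therefore persists. Furthermore $|\dot\x_i|\le\lambda(1+|\x_i|)$, so $1+|\x_i|\le r_0e^{\lambda t}$ and the solution is global.

Let $x$ be a Lebesgue point of $\bar\rho$ with $\bar\rho(x)>0$. Every one-sided neighbourhood of $x$ has positive mass, so the initial cell containing $x$, which has mass $h$, shrinks to $x$. Thus $\hat\rho[\bar\x]\to\bar\rho$ almost everywhere on $\{\bar\rho>0\}$. As the masses agree, dominated convergence gives $\|\bar\rho-\hat\rho[\bar\x]\|_1=2\int(\bar\rho-\hat\rho[\bar\x])^+\,dx\to0$.
\end{proof}

\subsection{Localization and the discrete force}
Entropy solutions obey the same bounds. The routine proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:apriori}
Every entropy solution $\sigma$ satisfies $\sigma\le M$ and, for almost every $t$, $\sigma_t$ has mass $m$ and vanishes outside $I$. The inequality in Definition~\ref{def:ES} also holds for $c=0$.
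\end{lemma}

The values of $V$ away from $I$ thus play no role. Indeed, if $\rho$ is supported in $I$ and $G$ vanishes on $I$, then adding $G$ to $F$ changes $\calE_c$ by $-\vartheta(c)\iint\partial_x(G\varphi)=0$. Multiplying $V'$ by a cutoff with values in $[0,1]$ that equals $1$ near $I$, \emph{we assume from now on that $V'\in C_c^1(\R)$.}

For increasing $\x\in I^{N+1}$ define
\begin{equation}\label{eq:Fx}
F[\x](x):=V'(x)+\kappa\Bigl(\int_{-\infty}^x\hat\rho[\x]\,dy-\frac m2\Bigr)+h\sum_{k=0}^Nw(x-\x_k).
\end{equation}
Then
\begin{equation}\label{eq:force}
F[\x](\x_i)=\f_i(\x),\qquad \bigl\|F[\x]-F_{\hat\rho[\x]}\bigr\|_{W^{1,\infty}(\R)}\le Ch .
\end{equation}
The identity is \eqref{eq:fi}. For the estimate, note that $F_{\hat\rho[\x]}$ is given by \eqref{eq:Fx} with $w*\hat\rho[\x]$ as the last term, and that for $v=w$ and $v=w'$,
\[
\Bigl|h\sum_{k=0}^Nv(x-\x_k)-v*\hat\rho[\x](x)\Bigr|\le h\Lip(v)\sum_{k=0}^{N-1}|K_k|+h\|v\|_\infty\le Ch .
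\]
In particular, the solution of \eqref{eq:DPA} solves \eqref{eq:DPAF} for the force field $F^h(t,\cdot):=F[\x(t)]$, whose norm is bounded uniformly in $h$.

\subsection{A comparison estimate}

\begin{lemma}\label{lem:comparison}
If $\x$ solves \eqref{eq:DPA} and $\y$ solves \eqref{eq:DPAF}, then
\[
\sup_{t\in[0,T]}|\x(t)-\y(t)|_\infty\le C\int_0^T\max_i\bigl|\f_i(\y(t))-F(t,\y_i(t))\bigr|\,dt .
\]
\end{lemma}

\begin{proof}
Consider a time at which $\x$, $\y$ and the Lipschitz function $d=|\x-\y|_\infty$ are differentiable. Suppose that $d=\x_i-\y_i$; the case $d=\y_i-\x_i$ is symmetric. Since $\x_i-\y_i$ is maximal, the gap to the right of $\x_i$ is at most that of $\y_i$, and the gap to its left is at least that of $\y_i$. As $b$ is nondecreasing, $H_i(\x,p)\le H_i(\y,p)$ for every $p$. Therefore
\[
\dot d=\dot\x_i-\dot\y_i\le\bmax\bigl|\f_i(\x)-F(t,\y_i)\bigr|\le Cd+\bmax\bigl|\f_i(\y)-F(t,\y_i)\bigr|,
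\]
where the last step uses \eqref{eq:fi}. Gr\"onwall's inequality concludes the proof.
\end{proof}

\section{Entropy inequalities and compactness}

Given a solution of \eqref{eq:DPAF}, let $u(t,\cdot)$ be the continuous function that equals $\dot\x_i$ at $\x_i$, is affine on each $K_i$, and is constant on the two outer half-lines. The associated \emph{flux} is $\hat\jmath:=\hat\rho[\x]\,u$. For the solution of \eqref{eq:DPA} we denote it by $\hat\jmath^h$. The goal of this section is the following theorem.

\begin{thm}\label{thm:compact}
Every sequence $h\to0$ has a subsequence along which $\hat\rho^h$ converges in $C([0,T];L^1(\R))$.
\end{thm}

The proof relies on two lemmas about approximate solutions in the following sense.

\begin{defi}
Let $F$ be a force field. Let $0\le\rho\le M$, $\rho_0\in L^1(\R)$ and $e\in L^1((0,T)\times\R)$ all vanish for $x\notin I$. We call $\rho$ \emph{$F$-entropic with datum $\rho_0$ and defect $e$} if
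\begin{equation}\label{eq:approx}
\calE_c(\rho,\rho_0,F;\varphi)+\int_0^T\!\!\int_\R\sign(\rho-c)\,e\,\partial_x\varphi\,dx\,dt\ge0
\end{equation}
for all $c\ge0$ and all nonnegative $\varphi\in C_c^\infty([0,T)\times\R)$.
\end{defi}

\begin{lemma}\label{lem:entropy}
Let $F$ be a force field of norm at most $L$, and let $\x$ solve \eqref{eq:DPAF} with $|K_i|\ge h/M$ and $\x_i\in I$. Then $\hat\rho=\hat\rho[\x]$ satisfies $\partial_t\hat\rho+\partial_x\hat\jmath=0$ and is $F$-entropic with datum $\hat\rho[\bar\x]$ and defect $e=\hat\jmath+\vartheta(\hat\rho)F$. Moreover $\|e\|_1\le C\sqrt h$, with $C$ depending on $F$ only through $L$.
\end{lemma}

\begin{proof}
\emph{The entropy inequality.} Put $F_i=F(t,\x_i)$, $S=\sign(\hat\rho-c)$ and $S_i=\sign(\rho_i-c)$. Inside each cell, $\hat\rho$ is independent of $x$ and $\partial_t\hat\rho=-\hat\rho\,\partial_xu$. The interfaces move with the continuous velocity $u$, so they contribute no singular terms to the distributional identities
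\[
\partial_t\hat\rho+\partial_x(\hat\rho u)=0,\qquad \partial_t|\hat\rho-c|+\partial_x\bigl(|\hat\rho-c|\,u\bigr)=-cS\,\partial_xu .
\]
Set $g=u+\beta(c)F$. Inserting $S\partial_xu=\partial_x(Sg)-g\,\partial_xS-\beta(c)S\partial_xF$, we obtain
\[
\partial_t|\hat\rho-c|+\partial_x\bigl(S\,[\hat\jmath+\vartheta(c)F]\bigr)-\vartheta(c)\,S\,\partial_xF=c\sum_{i=0}^N(S_i-S_{i-1})\,g(t,\x_i)\,\delta_{\x_i},
\]
where
\[
g(t,\x_i)=\bigl(\beta(c)-\beta_i\bigr)F_i^-+\bigl(\beta(c)-\beta_{i-1}\bigr)F_i^+ .
\]
If $S_i>S_{i-1}$, then $\rho_{i-1}\le c\le\rho_i$, and $g(t,\x_i)\le0$ because $\beta$ is nonincreasing. If $S_i<S_{i-1}$, all these inequalities are reversed. So the sum is a nonpositive measure. Since $\hat\jmath+\vartheta(c)F=e-(\vartheta(\hat\rho)-\vartheta(c))F$, this is \eqref{eq:approx}.

\emph{The defect.} On $K_i$ we have $e=\rho_i(u+\beta_iF)$. At the two ends of $K_i$, the function $u+\beta_iF$ equals $(\beta_i-\beta_{i-1})F_i^+$ and $(\beta_i-\beta_{i+1})F_{i+1}^-$. It differs from its affine interpolant by at most $\bmax L|K_i|$. Hence
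\begin{equation}\label{eq:defect}
\|e_t\|_1\le h\sum_{i=0}^N|F_i|\,|\beta_i-\beta_{i-1}|+\bmax L|I|\,h .
\end{equation}
Now write the particle system as $2\dot\x_i=(\beta_i-\beta_{i-1})|F_i|-(\beta_i+\beta_{i-1})F_i$. Multiply by $\beta_i-\beta_{i-1}$ and sum by parts, recalling that $\beta_{-1}=\beta_N=\bmax$:
\[
\sum_{i=0}^N|F_i|(\beta_i-\beta_{i-1})^2=2\sum_{i=0}^{N-1}(\bmax-\beta_i)\frac{d|K_i|}{dt}+\sum_{i=0}^{N-1}(\bmax^2-\beta_i^2)(F_{i+1}-F_i).
\]
The first sum on the right is the time derivative of $\sum_i\int_0^{|K_i|}(\bmax-b(\ell))\,d\ell$, a quantity that lies in $[0,\bmax|I|]$. The second sum is at most $\bmax^2L|I|$. So the time integral of the left-hand side is at most $C$. By \eqref{eq:defect} and the Cauchy--Schwarz inequality, $\|e\|_1\le Ch\sqrt{N+1}+Ch\le C\sqrt h$.
\end{proof}

To compare approximate solutions we use the Poisson kernel
\begin{equation}\label{eq:kernel}
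\omega_\eps(z)=\frac{\eps}{\pi(\eps^2+z^2)},\qquad \int_\R\omega_\eps\,dz=1,\qquad |\omega_\eps'(z)|\le\min\Bigl\{\frac1\eps,\frac2{|z|}\Bigr\}\,\omega_\eps(z).
\end{equation}
For $v,\tilde v\in L^1(\R)$ and $G\in W^{1,\infty}(\R)$ we set
\begin{align*}
Q_\eps(v,\tilde v)&=\int_\R\int_\R\omega_\eps(x-y)\,|v(x)-\tilde v(y)|\,dy\,dx,\\
D_\eps(G)&=\int_I\int_\R\omega_\eps(x-y)\,|G'(x)-G'(y)|\,dy\,dx .
\end{align*}
The functional $Q_\eps$ is $1$-Lipschitz in each argument for the $L^1$ norm, and
\begin{equation}\label{eq:Q}
\|v-\omega_\eps*\tilde v\|_1\le Q_\eps(v,\tilde v).
\end{equation}
By continuity of translations, $Q_\eps(v,v)\to0$ and $D_\eps(G)\to0$ as $\eps\to0$.

\begin{lemma}\label{lem:doubling}
Let $F$ be a force field of norm at most $L$. Let $\rho,\sigma$ be $F$-entropic with data $\rho_0,\sigma_0$ and defects $e,\tilde e$, and assume that $\|\rho_t-\rho_0\|_1\to0$ as $t\to0$. Then, for almost every $t$,
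\[
Q_\eps(\rho_t,\sigma_t)\le Q_\eps(\rho_0,\sigma_0)+\frac{\|e\|_1+\|\tilde e\|_1}{\eps}+C\int_0^tQ_\eps(\rho_s,\sigma_s)+D_\eps(F(s,\cdot))\,ds,
\]
with $C$ depending on $F$ only through $L$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_c^\infty([0,T))$, let $\theta_\delta\in C_c^\infty((0,\delta))$ be a mollifier, and consider
\[
\Phi(t,x,s,y)=\psi(t)\,\theta_\delta(t-s)\,\omega_\eps(x-y).
\]
Since $F$ and $\partial_xF$ are bounded and $\omega_\eps\in W^{1,1}(\R)$, a cutoff argument shows that $\Phi$ is admissible in \eqref{eq:approx} in either pair of variables. Apply \eqref{eq:approx} to $\rho=\rho(t,x)$ with $c=\sigma(s,y)$, and to $\sigma=\sigma(s,y)$ with $c=\rho(t,x)$. Integrate each inequality in the remaining variables and add. All integrands vanish unless $x\in I$ or $y\in I$, so the integrals converge absolutely. As $\Phi=0$ for $t\le s$, only the datum of $\sigma$ appears, and we get
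\[
0\le\int_0^T\psi\,\theta_\delta\,Q_\eps(\rho_t,\sigma_0)\,dt+\iiiint\theta_\delta(t-s)\Bigl\{\psi'(t)\,\omega_\eps|\rho-\sigma|+\psi(t)\sign(\rho-\sigma)\,A\Bigr\}.
\]
Here $\omega_\eps$ and $\omega'_\eps$ are evaluated at $x-y$, and
\begin{align*}
A={}&\Bigl[e(t,x)+\tilde e(s,y)-\bigl(\vartheta(\rho)-\vartheta(\sigma)\bigr)\bigl(F(t,x)-F(s,y)\bigr)\Bigr]\omega_\eps'\\
&+\Bigl[\vartheta(\sigma)\,\partial_xF(t,x)-\vartheta(\rho)\,\partial_xF(s,y)\Bigr]\omega_\eps .
\end{align*}
Since $\vartheta$ is Lipschitz and $\vartheta(\rho)\le C\mathbf 1_I(x)$, we may replace $\sign(\rho-\sigma)A$ by its upper bound
\begin{align*}
B={}&\Bigl[|e(t,x)|+|\tilde e(s,y)|+C|\rho-\sigma|\,|F(t,x)-F(s,y)|\Bigr]|\omega_\eps'|\\
&+C\Bigl[|\rho-\sigma|+\mathbf 1_I(x)\,|\partial_xF(t,x)-\partial_xF(s,y)|\Bigr]\omega_\eps .
\end{align*}
Now let $\delta\to0$. The first term tends to $\psi(0)Q_\eps(\rho_0,\sigma_0)$. The remaining integrand is Lipschitz in the values of $\sigma,\tilde e,F,\partial_xF$ at $(s,y)$, so continuity of translations in $L^1$ allows us to set $s=t$ in the limit. For $s=t$ we have $|F(t,x)-F(t,y)|\,|\omega_\eps'|\le2L\omega_\eps$ by \eqref{eq:kernel}, and therefore
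\[
\iint B\,dx\,dy\le\frac{\|e_t\|_1+\|\tilde e_t\|_1}{\eps}+C\,Q_\eps(\rho_t,\sigma_t)+C\,D_\eps(F(t,\cdot)).
\]
Letting $\psi$ approximate the indicator function of $[0,t]$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By \eqref{eq:Fx},
\[
|\partial_xF^h(t,x)-\partial_xF^h(t,y)|\le|\kappa|\,|\hat\rho_t^h(x)-\hat\rho_t^h(y)|+\varpi(|x-y|),
\]
where $\varpi$ is a bounded modulus of continuity that depends only on $V''$, $w'$ and $m$. Apply Lemmas~\ref{lem:entropy} and~\ref{lem:doubling} with $F=F^h$ and $\rho=\sigma=\hat\rho^h$. Since $\hat\rho^h\in C([0,T];L^1(\R))$, Gr\"onwall's inequality yields
\[
q_\eps(h):=\sup_{t\in[0,T]}Q_\eps(\hat\rho^h_t,\hat\rho^h_t)\le C\Bigl(Q_\eps(\hat\rho_0^h,\hat\rho_0^h)+\frac{\sqrt h}{\eps}+\int_\R\omega_\eps(z)\,\varpi(|z|)\,dz\Bigr).
\]
As $\hat\rho^h_0\to\bar\rho$ in $L^1(\R)$, it follows that $\lim_{\eps\to0}\limsup_{h\to0}q_\eps(h)=0$.

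The primitives $R^h(t,x)=\int_{-\infty}^x\hat\rho_t^h\,dy$ are uniformly Lipschitz, because $\partial_xR^h=\hat\rho^h$ and $\partial_tR^h=-\hat\jmath^h$ are uniformly bounded. They also coincide outside $I$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. Since $\omega_\eps*\hat\rho^h=\omega_\eps'*R^h$, the inequalities \eqref{eq:kernel} and \eqref{eq:Q} give
\[
\sup_{t\in[0,T]}\|\hat\rho_t^h-\hat\rho_t^{h'}\|_1\le q_\eps(h)+q_\eps(h')+\frac{|I|}{\eps}\,\|R^h-R^{h'}\|_\infty .
\]
Letting $h,h'\to0$ and then $\eps\to0$, we see that this subsequence is Cauchy.
\end{proof}

\section{Gradient flow and entropy solutions}

Let $\rho$ be the limit of a subsequence given by Theorem~\ref{thm:compact}, and put $j=-\vartheta(\rho)F_\rho$. Then $0\le\rho\le M$, $\rho_0=\bar\rho$, and every $\rho_t$ is supported in $I$. By \eqref{eq:split}, \eqref{eq:force} and Lemma~\ref{lem:entropy}, along the subsequence
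\begin{equation}\label{eq:conv}
F^h\to F_\rho\ \text{ uniformly},\qquad \partial_xF^h\to\partial_xF_\rho\ \text{ in }L^1_{\mathrm{loc}},\qquad \hat\jmath^h\to j\ \text{ in }L^1 .
\end{equation}

\subsection{Gradient flow solutions}

\begin{lemma}\label{lem:GF}
The pair $(\rho,j)$ is an $(\calF,\calR,\calR^*)$-gradient flow solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
The continuity equation for $(\hat\rho^h,\hat\jmath^h)$ passes to the limit and gives \eqref{eq:CE}. As the supports lie in $I$, it holds for every locally Lipschitz $\phi$. Fix $s<t$ and choose $\phi=V+\frac12W*(\rho_s+\rho_t)$. Since $W$ is even,
\[
\calF(\rho_t)-\calF(\rho_s)=\langle\phi,\rho_t-\rho_s\rangle=\frac12\int_s^t\langle F_{\rho_s}+F_{\rho_t},j_r\rangle\,dr .
\]
The map $r\mapsto(F_{\rho_r},j_r)$ is continuous with values in $L^\infty(\R)\times L^1(\R)$. Hence $t\mapsto\calF(\rho_t)$ is of class $C^1$, and
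\[
\frac{d}{dt}\calF(\rho_t)=\langle F_{\rho_t},j_t\rangle=-\int_\R\vartheta(\rho_t)F_{\rho_t}^2\,dx=-\calR(\rho_t,j_t)-\calR^*(\rho_t,-F_{\rho_t}).
\]
This is the chain rule, and integrating it gives \eqref{eq:EDB}.
\end{proof}

\subsection{Entropy solutions}

\begin{lemma}\label{lem:exist}
The function $\rho$ is an entropy solution of \eqref{eq:main}.
\end{lemma}

\begin{proof}
For all but countably many $c>0$, the set $\{\rho=c\}$ is negligible, so that $\sign(\hat\rho^h-c)\to\sign(\rho-c)$ in $L^1_{\mathrm{loc}}$. For these $c$, Lemma~\ref{lem:entropy} and \eqref{eq:conv} give $\calE_c(\rho,\bar\rho,F_\rho;\varphi)\ge0$. For any other $c>0$, $\calE_c$ is the average of its two one-sided limits at $c$, and both are nonnegative.
\end{proof}

\begin{lemma}\label{lem:unique}
If $\sigma$ is any entropy solution of \eqref{eq:main}, then the whole family $\hat\rho^h$ converges to $\sigma$ in the sense of distributions.
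\end{lemma}

\begin{proof}
By Lemma~\ref{lem:apriori}, $F:=F_\sigma$ is a force field with $\bmax|F|\le\lambda(1+|x|)$, and $\sigma$ is $F$-entropic with datum $\bar\rho$ and defect zero. Let $\y$ solve \eqref{eq:DPAF} for this force, and put $\hat\sigma^h=\hat\rho[\y]$. By \eqref{eq:Q},
\[
\|\hat\sigma_t^h-\sigma_t\|_1\le Q_\eps(\hat\sigma^h_t,\sigma_t)+Q_\eps(\sigma_t,\sigma_t).
\]
Lemmas~\ref{lem:entropy} and~\ref{lem:doubling} and Gr\"onwall's inequality therefore give
\[
\int_0^T\|\hat\sigma_t^h-\sigma_t\|_1\,dt\le C\Bigl(Q_\eps(\hat\rho[\bar\x],\bar\rho)+\frac{\sqrt h}{\eps}+\int_0^TD_\eps(F(t,\cdot))+Q_\eps(\sigma_t,\sigma_t)\,dt\Bigr).
\]
Letting $h\to0$ and then $\eps\to0$, we find that $\hat\sigma^h\to\sigma$ in $L^1((0,T)\times\R)$.

By \eqref{eq:force},
\[
\max_i|\f_i(\y)-F(t,\y_i)|\le Ch+\|W'\|_\infty\|\hat\sigma^h_t-\sigma_t\|_1 .
\]
Lemma~\ref{lem:comparison} now shows that $|\x-\y|_\infty\to0$ uniformly on $[0,T]$, where $\x$ solves \eqref{eq:DPA}. Finally, $\langle\phi,\hat\rho[\x]\rangle=h\sum_i\int_0^1\phi((1-\tau)\x_i+\tau\x_{i+1})\,d\tau$, so that
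\[
|\langle\phi,\hat\rho^h_t-\hat\sigma^h_t\rangle|\le m\Lip(\phi)\,|\x(t)-\y(t)|_\infty\to0
\]
for every Lipschitz $\phi$. Thus $\hat\rho^h$ has the same distributional limit as $\hat\sigma^h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Theorem~\ref{thm:compact} and Lemma~\ref{lem:exist}, there is an entropy solution $\rho$ with $0\le\rho\le M$. By Lemma~\ref{lem:unique}, it is the only entropy solution and the only possible accumulation point of $\hat\rho^h$. Theorem~\ref{thm:compact} then gives convergence of the whole family in $C([0,T];L^1(\R))$. Assertion (i) is Lemma~\ref{lem:GF}.\qed

\begin{remark}\label{rem:growth}
Suppose that the bounds in (A-W) hold only on bounded sets and that $|W'(x)|\le c_W(1+|x|)$, as for $W(x)=x^2/2$. Theorem~\ref{thm:main} still holds, with uniqueness among entropy solutions $\sigma$ that have bounded first moment and $\partial_xF_\sigma\in L^1_{\mathrm{loc}}$; these conditions give Definition~\ref{def:ES} a meaning. Indeed, $|\dot\x|_\infty\le C(1+|\x|_\infty)$ confines the particles uniformly in $h$, and the argument of Appendix~\ref{app}, with a larger $\lambda$, confines $\sigma$. Cutting off $W'$ far from the origin then changes the forces only away from the supports, which reduces the problem to (A-W).
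\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:apriori}}\label{app}

Since $\sigma\in L^\infty(0,T;L^1(\R))$, we have $|F_\sigma|\le C(1+|x|)$ and $\partial_xF_\sigma\in L^1_{\mathrm{loc}}$. Write $\calE_c=\calE_c(\sigma,\bar\rho,F_\sigma;\varphi)$ with $\varphi\ge0$. Letting $c\downarrow0$ gives
\[
0\le\calE_0=\int_\R\bar\rho\,\varphi(0,x)\,dx+\int_0^T\!\!\int_\R\sigma\bigl(\partial_t\varphi-\beta(\sigma)F_\sigma\,\partial_x\varphi\bigr)\,dx\,dt .
\]
For $c\ge M$ we have $\vartheta(c)=0$ and $\sign(\sigma-c)\vartheta(\sigma)=-\vartheta(\sigma)$, so that
\[
0\le\calE_c=2\int_0^T\!\!\int_\R(\sigma-c)^+\,\partial_t\varphi\,dx\,dt-\calE_0 .
\]
Letting $c\to\infty$ shows that $\calE_0=0$, that is, $\sigma$ is a weak solution. Taking $c=M$ and $\varphi$ nonincreasing in time then shows that $\sigma\le M$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[2r_0,\infty)$. Test the weak formulation with $\chi(|x|/n)$. The flux term is at most $C\iint_{\{|x|\ge n\}}\sigma$, which tends to $0$ as $n\to\infty$. Hence $\sigma_t$ has mass $m$ for almost every $t$, and so $|\beta(\sigma)F_\sigma|\le\lambda(1+|x|)$.

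The function $\zeta(t,x)=\chi(e^{-\lambda t}(1+|x|))$ therefore satisfies $\partial_t\zeta-\beta(\sigma)F_\sigma\,\partial_x\zeta\ge0$. Testing with it gives $\int\sigma_t\,\zeta(t,\cdot)\,dx\ge m$ for almost every $t$. Since $\zeta\le1$ and $\zeta=0$ outside $I$, the density $\sigma_t$ vanishes outside $I$.\qed

\end{document}
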